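\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\WL}[1]{\ensuremath{#1\text{-}\mathrm{WL}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\htw}{\mathit{htw}}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CFI}{CFI}

\title{Matchings and the Weisfeiler-Leman Dimension\\ of Fractional Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arvind, Fuhlbrück, Köbler, and Verbitsky proved that the fractional $F$-packing number is preserved by the $k$-dimensional Weisfeiler-Leman procedure (\WL k) if all homomorphic images of $F$ have treewidth at most $k$. For counting copies of $F$, this condition is known to be necessary.

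We show that for packing it can be arbitrarily far from necessary. Dimension $c+2$ suffices whenever the deletion of $c$ vertices from $F$ leaves isolated vertices and any number of disjoint edges, these edges being attached to the deleted vertices in at most two nested ways. The bound is attained for every $c$, and it fails if connected graphs on three or more vertices are allowed in place of the edges. The proof rests on the fact that \WL2 respects the perfect matching polytope. In particular, the Weisfeiler-Leman dimension of the matching number is exactly~2.
\end{abstract}

\section{Introduction}

The procedure \WL k computes a canonical coloring of the $k$-tuples of vertices of a graph. We write $G\equiv_kH$ if it does not tell $G$ and $H$ apart, with the convention that \WL1 is color refinement. A graph parameter is \emph{\WL k-invariant} if it takes equal values on any two such graphs. Its \emph{WL dimension} is the smallest $k\ge1$ with this property, and is \emph{unbounded} if there is none.

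\paragraph{Counting and packing.}
Fix a pattern graph $F$. The packing number $\pi^F(G)$ is the largest number of vertex-disjoint copies of $F$ in $G$. Its relaxation $\pi_f^F(G)$ is the largest total weight that can be put on the copies so that the \emph{load} of every vertex, that is, the weight of the copies through it, is at most 1. Let $\htw(F)$ be the largest treewidth of a homomorphic image of $F$. The main theorem of Arvind, Fuhlbrück, Köbler, and Verbitsky \cite[Theorem~5.3]{AFKV19} states that
\begin{equation}\label{eq:old}
\htw(F)\le k\ \Longrightarrow\ \pi_f^F\text{ is \WL k-invariant.}
\end{equation}

Their proof counts the copies of $F$ through each vertex. This route cannot lead further, since Neuen \cite{Neuen} showed that the number of copies of $F$ is \WL k-invariant only if $\htw(F)\le k$; see also \cite{LB}. We know of no later improvement of \eqref{eq:old}. The parameter $\htw(F)$ is within a constant factor of the vertex cover number $\tau(F)$ \cite{CDM}, so \eqref{eq:old} pays for every edge of a matching in $F$. Our aim is to remove this cost.

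\paragraph{Matching kernels.}
For $X\subseteq V(F)$, the \emph{attachment} of an edge $uv$ of $F-X$ is the unordered pair $\{N(u)\cap X,\,N(v)\cap X\}$. An attachment $\{A_1,A_2\}$ is \emph{below} $\{B_1,B_2\}$ if, after a suitable numbering, $A_1\subseteq B_1$ and $A_2\subseteq B_2$.

\begin{definition}
A set $X\subseteq V(F)$ is a \emph{matching kernel} if $F-X$ has maximum degree at most 1 and its edges have at most two different attachments, one below the other. The minimum size of a matching kernel is denoted by $\kappa(F)$.
\end{definition}

The isolated vertices of $F-X$ may be joined to $X$ arbitrarily. Our main result, Theorem~\ref{thm:main}, lowers the bound on the WL dimension of $\pi_f^F$ from $\htw(F)$ to
\[
\min\{\htw(F),\ \kappa(F)+2\}.
\]
Every vertex cover is a matching kernel. Hence $\kappa(F)+2=O(\htw(F))$ for all patterns with an edge, and the new term alone recovers \eqref{eq:old} up to a constant factor. In the other direction the gap is unlimited. Dimension 2 suffices for the matching $sK_2$. Dimension 3 suffices for the star with $s$ once-subdivided edges, and for $s$ triangles sharing a vertex. Dimension $\tau(F_0)+2$ suffices for the disjoint union $F_0+sK_2$, whatever $F_0$ is. In all these cases $\htw$ grows linearly with~$s$.

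\paragraph{The matching number.}
In place of counting copies, we move a single copy from $G$ to a random copy in $H$. Section~\ref{s:cuts} provides the tool: in a coherent configuration, a minimum odd cut can be found among the sets that the configuration itself defines. In Section~\ref{s:basic} we deduce that perfect matchings can be transferred between \WL2-equivalent graphs. This shows that the matching number has WL dimension exactly 2 (Theorem~\ref{thm:nu}). General patterns are treated in Section~\ref{s:pack}.

\paragraph{Lower bounds.}
Section~\ref{s:lower} examines how much room is left. The bound $\kappa(F)+2$ is attained for every value of $\kappa$ (Theorem~\ref{thm:sharp}). For patterns formed by attaching $s$ copies of a connected graph $L$ in the same way to a fixed set, we get a dichotomy: the dimension stays bounded as $s$ grows if and only if $L$ has at most two vertices (Corollary~\ref{cor:dich}). Finally, in a hereditary class of patterns with bounded dimension, every member must have maximum degree at most 1 after boundedly many vertex deletions (Theorem~\ref{thm:hered}).

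\paragraph{Related work.}
Blass, Gurevich, and Shelah \cite{BGS} handled bipartite matching by averaging over the classes of color refinement. Anderson, Dawar, and Holm \cite{ADH} defined the matching number of general graphs in fixed-point logic with counting, using the ellipsoid method and canonical minimum cuts. Thus its WL dimension was known to be finite, as noted in \cite{AFKV20}, but to our knowledge the value had not been determined. We borrow the averaging idea from the first paper and the plan of making a violated odd cut canonical from the second. The new point is that colors of pairs suffice for this.

One step of our argument contains Godsil's conjecture \cite{Godsil} on the edge connectivity of graphs in association schemes. Sun, Yang, and Xu \cite{SYX} recently proved it using electrical networks. We give a different proof, in the spirit of Babai's local expansion bound for vertex-transitive graphs \cite{Babai}.

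The condition in Theorem~\ref{thm:hered} comes from Jansen and Marx \cite{JM}, who showed that it marks the boundary of randomized polynomial time for finding patterns from a hereditary class. Our lower bounds combine the graphs of Cai, Fürer, and Immerman \cite{CFI} with classical reductions, notably that of Kirkpatrick and Hell \cite{KH}.

\section{Cuts in coherent configurations}\label{s:cuts}

A \emph{coherent algebra} on a finite set $V$ is a linear space $\cA$ of real $V\times V$ matrices that contains the identity $I$ and the all-ones matrix $J$ and is closed under transposition, the matrix product, and the entrywise product $\circ$. It consists of all matrices that are constant on the classes of a certain partition of $V^2$. This partition is a \emph{coherent configuration}, and we call its classes \emph{relations}.

The following facts are standard \cite{CP}. The diagonal relations split $V$ into \emph{fibers}. Every relation is a biregular subset of $A\times B$ for some fibers $A$ and $B$. For relations $R_1,R_2,R_3$, the number of $u$ with $(t,u)\in R_1$ and $(u,v)\in R_2$ is the same for all $(t,v)\in R_3$. An \emph{algebraic isomorphism} is a bijection between the relations of two configurations whose linear extension $\phi\colon\cA\to\cA'$ preserves the matrix product and transposition. It also preserves $I$, $J$, $\circ$, fibers, and the sizes of fibers and relations.

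A \emph{block} is a class of an equivalence relation on $V$ whose 0-1 matrix belongs to~$\cA$.

\paragraph{Averaging.}
For a $V\times V$ matrix $M$, let $\overline M\in\cA$ arise by replacing each entry with the mean of $M$ over its relation. Then $\tr(xM)=\tr(x\overline M)$ for all $x\in\cA$. Call two triples \emph{similar} if their corresponding pairs lie in the same relations. The facts above imply:
\begin{itemize}
\item[$(*)$] If $(t,u,v)$ is chosen uniformly from a similarity class, then each of the pairs $(t,u)$, $(u,v)$, $(t,v)$ is uniformly distributed in its relation.
\end{itemize}

For $U\subseteq V$, let $\delta_U(u,v)$ be 1 if exactly one of $u,v$ lies in $U$, and 0 otherwise. Put $d_U=\overline{\delta_U}$. Averaging the triangle inequality for $\delta_U$ by $(*)$ shows that $d_U$ is a pseudometric. For a symmetric matrix $x\ge0$, let $\cut_x(U)=\sum_{u\in U,\,v\notin U}x(u,v)$. If $x\in\cA$, then
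\begin{equation}\label{eq:cut}
\cut_x(U)=\sum_{\{u,v\}}x(u,v)\,d_U(u,v).
\end{equation}

\begin{lemma}\label{lem:dist}
Suppose that $d_U$ is positive off the diagonal. Let $u\in B$ and $v\in A$ be distinct points, where $A$ and $B$ are fibers with $|A|\le|B|$. Then $d_U(u,v)\ge2/|B|$ if $A=B$, and $d_U(u,v)\ge1/|B|$ otherwise.
\end{lemma}

\begin{proof}
Let $R$ be the relation containing $(u,v)$.

Suppose first that $A=B$, and let $\Gamma$ be the graph on $B$ whose edges are the pairs of $R$. As $d_U$ is positive on $R$, some component $C$ of $\Gamma$ meets both $U$ and its complement. Put $n=|C|$ and $h=|U\cap C|$. Complementing $U$ if necessary, we have $1\le h\le n/2$.

Lying in the same component of $\Gamma$ is a union of relations, so their restrictions to $C$ form a coherent configuration with a single fiber. Let $d$ and $K$ be the averages, in this configuration, of $\delta_U$ and of the 0-1 matrix of $(U\cap C)^2$. Since all relations on $C$ are regular,
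\[
d=\frac{2h}{n}J-2K,
\]
and every row of the nonnegative matrix $K$ has sum $h^2/n$. The pseudometric $d$ takes the same value $\varepsilon$ on all edges of $\Gamma[C]$.

Choose a subtree $\Theta$ of $\Gamma[C]$ with $2h$ vertices, and a vertex $z$ of $\Theta$ whose removal leaves components with at most $h$ vertices each. A component with $m$ vertices contributes at most $\binom{m+1}2$ to the sum of the distances from $z$ in $\Theta$. By convexity, this sum is at most $\binom{h+1}2+\binom h2=h^2$. The triangle inequality now gives
\[
\varepsilon h^2\ \ge\ \sum_{w\in\Theta}d(z,w)\ \ge\ 2h\cdot\frac{2h}{n}-\frac{2h^2}{n}\ =\ \frac{2h^2}{n}.
\]
Thus $\varepsilon\ge2/n$. A fraction $n/|B|$ of the pairs of $R$ lies in $C^2$, so $d_U(u,v)\ge2/|B|$.

Now let $A\ne B$. If $(u',v)\in R$ for some $u'\ne u$, then the first case gives $2/|B|\le d_U(u,u')\le2\,d_U(u,v)$. Otherwise $|R|=|A|$, and $d_U(u,v)\ge1/|R|\ge1/|B|$ because $U$ separates a pair of~$R$.
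\end{proof}

The first case used positivity only on $R$. Applied to a connected graph of degree $r$ in an association scheme, it says that every cut has at least $r$ edges, which is Godsil's conjecture.

\paragraph{Isolating cuts.}
Fix a symmetric matrix $x\ge0$ and a set $T\subseteq V$ of \emph{terminals}. For $t\in T$, put
\[
\lambda_t=\min\{\cut_x(W)\,:\,W\cap T=\{t\}\}.
\]
We use the theorem of Lovász \cite{Lovasz} and Cherkassky \cite{Cherkassky} in the following form. If $x$ is rational, then the paths joining distinct terminals can be given nonnegative weights such that the paths through each edge $uv$ have total weight at most $x(u,v)$, and the paths ending at each $t\in T$ have total weight exactly~$\lambda_t$.

\begin{lemma}\label{lem:isol}
If $x\in\cA$ and $T$ is a union of fibers, then every $\lambda_t$ is attained by a block.
\end{lemma}

\begin{proof}
By submodularity of cuts, there is a smallest set $W_t$ attaining $\lambda_t$. For distinct terminals $t$ and $t'$ we have
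\[
\cut_x(W_t\setminus W_{t'})+\cut_x(W_{t'}\setminus W_t)\le\cut_x(W_t)+\cut_x(W_{t'}).
\]
Hence $W_t\setminus W_{t'}$ also attains $\lambda_t$, and so the sets $W_t$ are pairwise disjoint.

Let $f(t,v)=1$ if $t\in T$ and $v\in W_t$, and $f(t,v)=0$ otherwise. Put $g=\overline f$. On $T^2$, both $f$ and $g$ equal the identity matrix. Applying $(*)$ and convexity within each similarity class, we get
\[
\sum_{t\in T}\sum_{\{u,v\}}x(u,v)\,|g(t,u)-g(t,v)|\le\sum_{t\in T}\sum_{\{u,v\}}x(u,v)\,|f(t,u)-f(t,v)|=\sum_{t\in T}\lambda_t.
\]
The left side equals $\sum_{t\in T}\int_0^1\cut_x(W_{t,\theta})\,d\theta$, where $W_{t,\theta}=\{v:g(t,v)>\theta\}$. For $0\le\theta<1$ we have $W_{t,\theta}\cap T=\{t\}$. Therefore $W_{t,\theta}$ attains $\lambda_t$ for almost all $\theta$. Taking $\theta$ close to 1, we see that $W_t\subseteq\{v:g(t,v)=1\}$.

Thus $f$ is identically 1 on every relation where it takes the value 1, which means that $f\in\cA$. The matrix $f^\top f\in\cA$ marks the pairs lying in a common $W_t$. Filling its diagonal with ones gives an equivalence relation in $\cA$ that has every $W_t$ as a class.
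\end{proof}

\begin{theorem}\label{thm:odd}
Let $|V|$ be even, and let $x\in\cA$ be symmetric, nonnegative, and rational. For every set $U\subseteq V$ of odd size there is a block $W$ of odd size with $\cut_x(W)\le\cut_x(U)$.
\end{theorem}

\begin{proof}
The condition $d_U(u,v)=0$ defines an equivalence relation with matrix $E\in\cA$, and $U$ is a union of its classes. We contract these classes. Let $\tilde V$ be the set of classes, let $\tilde U\subseteq\tilde V$ correspond to $U$, and let $Q$ be the $V\times\tilde V$ incidence matrix, so that $E=QQ^\top$. The space
\[
\tilde\cA=\{M\,:\,QMQ^\top\in\cA\}
\]
is a coherent algebra on $\tilde V$. Only closure under the matrix product needs an argument. The diagonal matrix $D=I\circ E^2$ of class sizes satisfies $D^{-1}\in\cA$ and $Q^\top D^{-1}Q=I$, whence $QMM'Q^\top=(QMQ^\top)D^{-1}(QM'Q^\top)$.

The matrix $\tilde x=Q^\top xQ$ belongs to $\tilde\cA$, because $Q\tilde xQ^\top=ExE$. A subset of $\tilde V$ has the same cut value under $\tilde x$ as its preimage has under $x$, and preimages of blocks are blocks. Likewise $Q^\top Q\in\tilde\cA$, so the set $T$ of classes of odd size is a union of fibers of $\tilde\cA$. Since $|U|$ is odd and $|V|$ is even, $|T|\ge2$. Every non-diagonal relation of $\tilde\cA$ lifts to a union of relations on which $d_U>0$. Hence the pseudometric $d=d_{\tilde U}$ of $\tilde\cA$ is positive off the diagonal.

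Apply the Lovász-Cherkassky theorem to $\tilde x$ and $T$. Let $w(P)$ be the weight of a path $P$, and let $d(P)$ be the $d$-distance between its ends. Let $B$ be a largest fiber in $T$. By Lemma~\ref{lem:dist}, a path with $j$ ends in $B$ has $d(P)\ge j/|B|$. Using \eqref{eq:cut} and the triangle inequality along each path, we obtain
\[
\cut_x(U)=\sum_{\{u,v\}}\tilde x(u,v)\,d(u,v)\ \ge\ \sum_Pw(P)\,d(P)\ \ge\ \frac1{|B|}\sum_{t\in B}\lambda_t.
\]
So $\lambda_t\le\cut_x(U)$ for some $t$. By Lemma~\ref{lem:isol}, $\lambda_t$ is attained by a block of $\tilde\cA$. Its preimage $W$ contains exactly one odd class and therefore has odd size.
\end{proof}

\section{The Weisfeiler-Leman algorithm: Types and games}

For a tuple $\bar u$ of at most $k$ vertices of $G$, the \emph{type} $\tp(\bar u)$ is the set of formulas of the $(k+1)$-variable counting logic that $\bar u$ satisfies in $G$. By \cite{CFI}, $G\equiv_kH$ holds exactly when the empty tuple has the same type in both graphs. The following properties are immediate from the presence of counting quantifiers.
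\begin{itemize}
\item[(T1)] $\tp(\bar u)$ determines the equalities and adjacencies within $\bar u$, and the type of every tuple of length at most $k$ made of entries of $\bar u$.
\item[(T2)] If $|\bar u|+m\le k$, then $\tp(\bar u)$ determines the multiset of the types $\tp(\bar u,\bar v)$ over all $m$-tuples $\bar v$.
\item[(T3)] If $|\bar u|=k-2$, then $\tp(\bar u,v,w)$ determines the multiset of the pairs $(\tp(\bar u,v,z),\tp(\bar u,z,w))$ over all vertices $z$.
\end{itemize}

Let $k=c+2$ and $\bar a\in V(G)^c$. By (T1) and (T3), the partition of $V(G)^2$ according to $\tp(\bar a,\cdot,\cdot)$ is a coherent configuration, which we denote by $\mathcal X(G,\bar a)$. Each entry of $\bar a$ forms a fiber by itself. If $\bar b\in V(H)^c$ has the same type as $\bar a$, then by (T1)--(T3) equality of types gives an algebraic isomorphism from $\mathcal X(G,\bar a)$ to $\mathcal X(H,\bar b)$.

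The rest of this section is needed only for the lower bounds. We have $G\equiv_kH$ exactly when Duplicator wins Hella's bijection game with $k+1$ pebbles \cite{Hella}. In particular, disjoint unions of equivalent graphs are equivalent.

A \emph{local construction of width $w$} turns a vertex-colored graph $G$ into a graph $G^*$ as follows. The vertices of $G^*$ are pairs $(\bar u,i)$, where $\bar u$ is a possibly empty tuple of at most $w$ vertices of $G$, and $i$ ranges over a finite set determined by the colors, equalities, and adjacencies in $\bar u$. Adjacency of $(\bar u,i)$ and $(\bar v,j)$ is determined by $i$, $j$, and the same data for the pair of tuples $\bar u,\bar v$. Duplicator can simulate each pebble on $G^*$ by $w$ pebbles on $G$, since $w$ successive moves provide her with bijections between tuples. As in \cite[Section~4.3]{AFKV19}, this gives
\begin{equation}\label{eq:local}
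G\equiv_{w(k+1)-1}H\ \Longrightarrow\ G^*\equiv_kH^*.
\end{equation}

Let $B$ be a connected graph and $q\colon V(B)\to\mathbb F_2$. The graph $\CFI(B,q)$ has a vertex $(v,\sigma)$ of color $v$ for each $v\in V(B)$ and each assignment $\sigma$ of bits to the edges at $v$ with sum $q(v)$. Vertices $(v,\sigma)$ and $(v',\sigma')$ are adjacent if $vv'$ is an edge of $B$ on which $\sigma$ and $\sigma'$ agree. We call $q$ \emph{even} or \emph{odd} according to $\sum_vq(v)$.

\begin{lemma}[\cite{CFI,DR}; see {\cite[Section~4.2]{Neuen}}]\label{lem:cfi}
If $B$ has treewidth greater than $k$, then $\CFI(B,q)\equiv_k\CFI(B,q')$ as colored graphs, for all $q$ and $q'$.
\end{lemma}

\noindent
The statement in \cite{Neuen} omits the colors, but all bijections in its proof preserve them.

\section{The basic case}\label{s:basic}

\subsection{Transfer of perfect matchings}

By a \emph{perfect matching on} a set $V$ we mean any partition of $V$ into pairs, and we identify it with its adjacency matrix. By Edmonds' theorem \cite{Edmonds}, a symmetric matrix $x\ge0$ with zero diagonal is a convex combination of perfect matchings if and only if its row sums are 1 and $\cut_x(U)\ge1$ for all $U$ of odd size.

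\begin{lemma}\label{lem:transfer}
Let $\phi\colon\cA\to\cA'$ be an algebraic isomorphism between coherent algebras on $V$ and $V'$. For every perfect matching $N$ on $V$, there is a random perfect matching $N'$ on $V'$ with expectation $\phi(\overline N)$.
\end{lemma}

\begin{proof}
Put $x=\phi(\overline N)$. This matrix is symmetric, nonnegative, and rational, and its diagonal is zero. The row sums of $\overline N$ are constant on each fiber and have the same total there as those of $N$. Thus $\overline NJ=J$, and so $xJ=J$. As $|V'|=|V|$ is even, Theorem~\ref{thm:odd} leaves us to prove $\cut_x(W)\ge1$ for odd blocks $W$.

Let $W$ be a class of an equivalence relation with matrix $\phi(E)$. Then $E$ is also the matrix of an equivalence relation. Write $[u]$ for its class containing $u$. The numbers $|[u]|$ and $\cut_{\overline N}([u])$ are the diagonal entries of $E^2$ and $E\overline N(J-E)$ at $u$. They are therefore constant on fibers and preserved by $\phi$.

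Let $B$ be a fiber of $\cA$ whose image meets $W$, and let $I_B$ be its diagonal 0-1 matrix. For all $u\in B$, the class $[u]$ has odd size and $\cut_{\overline N}([u])=\cut_x(W)$. Since $(J-E)I_BE\in\cA$,
\[
|B|\cut_x(W)=\tr\big(I_BE\overline N(J-E)\big)=\tr\big(I_BEN(J-E)\big)=\sum_{u\in B}\cut_N([u]).
\]
Each term of the last sum is at least 1, because a perfect matching leaves every odd set.
\end{proof}

To handle matchings that are not perfect, we \emph{pad} a configuration with a set $D$ of new points. This means adding the relations $B\times\{p\}$, $\{p\}\times B$, and $\{(p,p')\}$ for all fibers $B$ and all $p,p'\in D$. The result is coherent, and an algebraic isomorphism extends to two configurations padded with the same set.

\subsection{\WL2-invariance of the matching number}

\begin{theorem}\label{thm:nu}
The matching number $\nu$ has WL dimension exactly~2.
\end{theorem}

\begin{proof}
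Let $G\equiv_2H$, and let $M$ be a matching in $G$. Take a new point $p_u$ for each vertex $u$ missed by $M$, and pad the configurations of $G$ and $H$ (for $c=0$) with these points. Apply Lemma~\ref{lem:transfer} to $M$ together with the pairs $\{u,p_u\}$. Any outcome $N'$ uses only pairs on which its expectation is positive. So $N'$ joins no two new points, and its $|M|$ pairs inside $V(H)$ are edges of $H$. Thus $\nu(H)\ge\nu(G)$, and equality follows by symmetry.

Dimension 1 is not enough, as $C_6\equiv_12C_3$ while $\nu(C_6)=3$ and $\nu(2C_3)=2$.
\end{proof}

\section{The $F$-packing number and matching kernels}\label{s:pack}

An \emph{embedding} is an injective homomorphism. We regard a fractional packing as a weighting of the embeddings $\alpha$ of $F$, and write $V_\alpha$ for the set of vertices in the image of $\alpha$. Let $X$ be a matching kernel of $F$ of size $c$, listed in a fixed order. Types in this section refer to $k=c+2$.

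\begin{lemma}\label{lem:copy}
Let $\alpha$ be an embedding of $F$ in $G$, let $\bar a=\alpha(X)$, and let $\bar b\in V(H)^c$ have the same type as $\bar a$. Then there is a random embedding $\beta$ of $F$ in $H$ such that, for corresponding fibers $B$ of $\mathcal X(G,\bar a)$ and $B'$ of $\mathcal X(H,\bar b)$, and for all $v\in B'$,
\[
\Pr[v\in V_\beta]=\frac{|B\cap V_\alpha|}{|B|}.
\]
\end{lemma}

\begin{proof}
Let $F-X$ have $s$ edges, of which $r$ have the upper attachment. If only one attachment occurs, we regard it as both upper and lower. An edge of $G-\bar a$ \emph{fits} an attachment $\{A_1,A_2\}$ if one of its ends is adjacent to all of $\alpha(A_1)$ and the other to all of $\alpha(A_2)$. Call it \emph{admissible} if it fits the lower attachment and \emph{strong} if it fits the upper one. Define the same notions in $H$, with $\bar b$ in place of $\bar a$. Strong edges are admissible. By (T1), both kinds of edges form unions of relations, and these correspond under the algebraic isomorphism.

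Take a new point $p_u$ for each vertex $u$ of $G$ that is not covered by the images of the $s$ edges, and pad both configurations with these points. Call a perfect matching on either padded set \emph{proper} if it pairs each $p_u$ with a vertex in the fiber of $u$ (in $H$, the corresponding fiber), and its other $s$ pairs are admissible edges. The embedding $\alpha$ yields a proper matching for $G$ with at least $r$ strong edges.

If Lemma~\ref{lem:transfer} is applied to a proper matching $N$, then every outcome $N'$ is proper, and the expected number of strong edges in $N'$ equals their number in $N$. This holds in both directions. Therefore the maximum number $r^*$ of strong edges in a proper matching is the same for $G$ and $H$, and $r^*\ge r$. Choose $N$ for $G$ with $r^*$ strong edges. The number of strong edges in $N'$ is then at most $r^*$ and has mean $r^*$. So it equals $r^*$ in every outcome.

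We now define $\beta$ from $N'$. Map $X$ to $\bar b$. Map the $r$ edges with the upper attachment to strong edges of $N'$, and the other edges of $F-X$ to the remaining $s-r$ pairs of $N'$ inside $V(H)$, each in a direction that fits. Map an isolated vertex $y$ of $F-X$ to the partner of $p_{\alpha(y)}$. This partner has the same adjacencies to $\bar b$ as $\alpha(y)$ has to $\bar a$. Each entry $b_i$ forms a fiber by itself and is paired with $p_{a_i}$, so $\beta$ is injective. Hence it is an embedding.

The vertices missed by $\beta$ are exactly the partners of the points $p_u$ with $u\notin V_\alpha$. For such $u\in B$, the relation $B\times\{p_u\}$ contains one pair of $N$. So each $v\in B'$ is paired with $p_u$ with probability $1/|B|$, and $v$ is missed with probability $|B\setminus V_\alpha|/|B|$.
\end{proof}

\begin{theorem}\label{thm:main}
For every graph $F$, the parameter $\pi_f^F$ is \WL{(\kappa(F)+2)}-invariant. Consequently, if $F$ has an edge, the WL dimension of $\pi_f^F$ is at most $\min\{\htw(F),\kappa(F)+2\}$.
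\end{theorem}

\begin{proof}
Let $c=\kappa(F)$ and $G\equiv_{c+2}H$. Let $C$ and $C'$ be the sets of vertices of some one type in $G$ and in $H$. By (T2), $|C|=|C'|$.

Given an embedding $\alpha$ of $F$ in $G$, choose $\bar b$ uniformly among the tuples of $H$ that have the type of $\alpha(X)$. Such tuples exist by (T2). Then choose $\beta$ according to Lemma~\ref{lem:copy}. For fixed $\bar b$, the probability of $v\in V_\beta$ depends only on $\tp(\bar b,v)$. By (T1) and (T2), its average over $\bar b$ depends only on $\tp(v)$. Moreover, $C$ and $C'$ are unions of corresponding fibers, so the expected size of $C'\cap V_\beta$ is $|C\cap V_\alpha|$. It follows that
\[
\Pr[v\in V_\beta]=\frac{|C\cap V_\alpha|}{|C|}\qquad\text{for all }v\in C'.
\]

Take an optimal fractional packing in $G$, and spread the weight of each $\alpha$ over the embeddings in $H$ according to the distribution of $\beta$. The total weight is unchanged. The load of $v\in C'$ equals the mean load of the vertices of $C$, which is at most 1. Thus $\pi_f^F(H)\ge\pi_f^F(G)$, and equality follows by symmetry. The second claim adds \eqref{eq:old}.
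\end{proof}

\begin{remark}
The fractional edge-disjoint packing number $\rho_f^F$ bounds the loads of edges instead of vertices. It is \WL{(|X|+2)}-invariant whenever all edges of $F-X$ have the same attachment $\{A_1,A_2\}$, where $X$ is a matching kernel.

To see this, orient these edges from the $A_1$-end to the $A_2$-end, and let $Y$ be the 0-1 matrix of their images under $\alpha$. In Lemma~\ref{lem:copy}, take the proper matching $N$ given by $\alpha$. On $V(H)^2$ the expectation of $N'$ is $y+y^\top$, where $y=\phi(\overline Y)$. Orient an edge $uv$ of $N'$ from $u$ to $v$ with probability $y(u,v)/(y(u,v)+y(v,u))$. Every arc that can occur fits the attachment in its direction, and we use these directions to define $\beta$.

Now each vertex of $B'$ is a tail, a head, or the image of a given isolated vertex with the same frequency as in $B$. Hence the expected adjacency matrix of the copy $\beta(F)$ is the $\phi$-image of the averaged adjacency matrix of $\alpha(F)$. The proof of Theorem~\ref{thm:main} then applies to pairs in place of vertices, since (T2) covers tuples of length $|X|+2$.
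\end{remark}

\section{Lower bounds}\label{s:lower}

We have $\pi_f^F(G)>0$ exactly when $G$ contains $F$. To refute \WL k-invariance, it is therefore enough to find two equivalent graphs of which only one contains $F$. We write $G\vee G'$ for the join of two graphs.

\subsection{Cliques joined to matchings: Exact dimension}

\begin{theorem}\label{thm:sharp}
If $F=K_c\vee sK_2$ with $c\ge0$ and $s\ge9$, then $\pi_f^F$ has WL dimension exactly $c+2$.
\end{theorem}

\noindent
For comparison, $\htw(F)=\Theta(c+s)$.

\begin{proof}
The clique $K_c$ is a matching kernel, which gives the upper bound.

Number the vertices of $K_{c+3}$ by $1,\dots,c+3$. Let $q_0$ be zero everywhere, and let $q_1$ be nonzero only at $c+3$. Form $G_i$ from $\CFI(K_{c+3},q_i)$ by adding $s-3$ new disjoint edges and joining their ends to all vertices of colors $1,\dots,c$. By Lemma~\ref{lem:cfi} and \eqref{eq:local}, $G_0\equiv_{c+1}G_1$. A graph contains $F$ if and only if the common neighborhood of some $c$-clique contains $s$ disjoint edges.

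A $c$-clique $Q$ of $\CFI(K_{c+3},q_i)$ has $c$ distinct colors. At each of the other three colors it prescribes all bits but two. So its common neighborhood in this graph is a copy of $\CFI(K_3,q')$ for some $q'$. The function $q'$ has the parity of $q_i$, because the bits on the edges inside $Q$ cancel in pairs. This common neighborhood is thus $2C_3$ for $i=0$ and $C_6$ for $i=1$.

In $G_1$, the all-zero assignments of colors $1,\dots,c$ form a clique with common neighborhood $C_6+(s-3)K_2$. Hence $G_1$ contains~$F$.

In $G_0$, a $c$-clique $Q$ has at most two new vertices.
\begin{itemize}
\item If it has none, its common neighborhood is $2C_3$ or $2C_3+(s-3)K_2$, with matching number at most $s-1$.
\item If it has one, its common neighbors are one new vertex and vertices of a single color. They span a star.
\item If it has two, its common neighbors have only two colors. For each of them, $c-2$ of the $c+2$ bits are prescribed, which leaves 8 vertices. The matching number is at most $8<s$.
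\end{itemize}
So $G_0$ does not contain~$F$.
\end{proof}

\subsection{Components with three or more vertices}

\begin{theorem}\label{thm:three}
Let $L$ be a connected graph with at least three vertices. For every $k$ there is $t$ with the following property. If, for some $X\subseteq V(F)$, the graph $F-X$ has at least $t(|X|+1)$ components isomorphic to $L$, then $\pi_f^F$ is not \WL k-invariant.
\end{theorem}

An \emph{$L$-factor} is a family of vertex-disjoint copies of $L$ covering all vertices. The proof relies on the next lemma, whose gadget follows Kirkpatrick and Hell \cite{KH}.

\begin{lemma}\label{lem:factor}
For $L$ as above and every $k$, there are graphs $G_0\equiv_kG_1$ such that $G_0$ has an $L$-factor and $G_1$ has none.
\end{lemma}

\begin{proof}
Put $\ell=|V(L)|$. Take a connected cubic graph $B$ of treewidth greater than $k$, and let $B'$ arise by subdividing each edge once. Extend a function $q$ on $V(B)$ by zeros to $V(B')$. Then $\CFI(B',q)$ has two vertices $e^0,e^1$ for each edge $e$ of $B$, and $(v,\sigma)$ is adjacent to $e^{\sigma(e)}$ for the three edges $e$ at $v$.

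We view the vertices $e^0,e^1$ as \emph{elements} and each $(v,\sigma)$ as the \emph{set} of its three neighbors. For each $v$, add $\ell-3$ further elements belonging to all four sets of color $v$. There are now $\ell\,|V(B)|$ elements, and every set has size $\ell$.

Two sets of the same color intersect, since two vectors in $\mathbb F_2^3$ of equal parity agree somewhere. An exact cover therefore consists of one set $(v,\sigma_v)$ for each $v$, with $\sigma_u(e)\ne\sigma_v(e)$ for every edge $e=uv$. Summing all bits, we see that a cover can exist only if $\sum_vq(v)\equiv|E(B)|\pmod2$. Orient $B$, and let $q_0(v)$ be the parity of the in-degree of $v$. For $q_0$ there is an exact cover, in which $\sigma_v$ marks the edges entering $v$. Let $q_1$ differ from $q_0$ at one vertex. For $q_1$ there is no exact cover.

Fix vertices $y,z$ of $L$ whose distance equals the diameter $\Delta$ of $L$. A \emph{link} between two vertices $u,u'$ is a fresh copy of $L-y$ in which the neighbors of $y$ are joined to both $u$ and $u'$. To build $G_i$ from the set system of $q_i$, start with the elements. For each set, add a fresh copy of $L$, its \emph{core}, and link the $\ell$ core vertices bijectively to the $\ell$ elements of the set. The bijection follows a fixed order of the edges of $B$ and of the added elements. This is a local construction of width 1, so $G_0\equiv_kG_1$.

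An exact cover yields an $L$-factor. For a set in the cover, use its core, and each of its links together with the element. For any other set, use each link together with the core vertex.

Conversely, consider an $L$-factor and a link between $u$ and $u'$. Both $u$ and $u'$ are at distance $\Delta$ from the vertex $z$ of the link, and they separate the link from the rest of the graph. So the copy of $L$ covering $z$ lies within the link and $\{u,u'\}$, and it misses just one of these $\ell+1$ vertices. It cannot miss a vertex of the link, as that vertex would have no neighbor left. Hence every link is used whole, together with exactly one of its ends.

Elements have neighbors only in links, so each element is used with exactly one link. Core vertices that are not used with their links must be covered inside their core. Thus either all vertices of a core are used with their links, or none is. The sets of the latter kind form an exact cover.
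\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take $G_0,G_1$ from Lemma~\ref{lem:factor}, and put $t=\pi^L(G_0)$. The two graphs have equally many vertices, so $\pi^L(G_1)\le t-1$. Let $c=|X|$, and write $F-X=t(c+1)L+F'$. The graphs
\[
H_i=K_c\vee\big((c+1)G_i+F'\big),\qquad i=0,1,
\]
satisfy $H_0\equiv_kH_1$, and $H_0$ contains $F$. Since $L$ is connected,
\[
\pi^L(H_1)\le c+(c+1)(t-1)+\pi^L(F')<t(c+1)+\pi^L(F')\le\pi^L(F).
\]
Therefore $H_1$ does not contain~$F$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:three} give the first part of the next corollary. Theorem~\ref{thm:nu} and Lemma~\ref{lem:factor} give the second.

\begin{corollary}\label{cor:dich}
Let $L$ be a connected graph.
\begin{enumerate}
\item Suppose that $F_1-X\cong L$, and let $F_s$ consist of $s$ copies of $F_1$ glued along $X$. If $L$ has at most two vertices, then $\pi_f^{F_s}$ has WL dimension at most $|X|+2$ for all $s$. Otherwise the dimension tends to infinity with~$s$.
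\item The integral packing number $\pi^L$ has WL dimension 2 if $L=K_2$, and unbounded WL dimension if $L$ has at least three vertices.
\end{enumerate}
\end{corollary}

\noindent
In Part 1, the bound \eqref{eq:old} stays bounded only when $L$ is a single vertex.

\subsection{Hereditary classes}

\begin{theorem}\label{thm:hered}
Let $\mathcal F$ be a class of graphs closed under induced subgraphs, and suppose that $\pi_f^F$ is \WL k-invariant for all $F\in\mathcal F$. Then there is $c$ such that every $F\in\mathcal F$ has a set $X$ of at most $c$ vertices for which $F-X$ has maximum degree at most~1.
\end{theorem}

\begin{proof}
Suppose not. Deleting a maximal family of disjoint connected triples of vertices leaves maximum degree at most 1. So the graphs in $\mathcal F$ contain arbitrarily large families of this kind. Order the triples, and number the vertices within each. By Ramsey's theorem, for every $s$ we find $2s$ triples that induce isomorphic graphs and have the same adjacency pattern between each earlier and each later triple.

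If this pattern is empty, we obtain an induced $sP_3$ or $sK_3$. Otherwise, for some $i$ and $j$, the $i$-th vertices of the first $s$ triples are completely joined to the $j$-th vertices of the last $s$. Each of these two sets is a clique or independent, so we obtain an induced $K_s$ or $K_{s,s}$. Hence $\mathcal F$ contains arbitrarily large members of one of these four families.

The first two families are excluded by Theorem~\ref{thm:three}. For cliques, let $t\ge2k+3$, and let $Y_0$ and $Y_1$ be the graphs $\CFI(K_t,q)$ for $q=0$ and for an odd $q$. Then $Y_0\equiv_{2k+1}Y_1$, and $Y_0$ contains $K_t$. The graph $Y_1$ does not, since a $t$-clique would assign bits to the edges of $K_t$ consistently, making $q$ even.

For $K_{s,s}$ we apply the usual reduction from Clique to these graphs. Fix $t=2k+3$, put $n=|V(Y_i)|$, and let $s\ge\max\{n-t,\binom t2\}$. The bipartite graph $Z_i$ has $V(Y_i)$ and $s-(n-t)$ extra vertices on one side, and $E(Y_i)$ and $s-\binom t2$ extra vertices on the other. All pairs across the sides are adjacent, except the incident vertex-edge pairs of $Y_i$. Thus $Z_i$ contains $K_{s,s}$ if and only if some $\binom t2$ edges of $Y_i$ avoid some $n-t$ vertices, that is, if and only if $Y_i$ contains $K_t$. Listing the ends of each edge in the order of their colors makes this a local construction of width 2. By \eqref{eq:local}, $Z_0\equiv_kZ_1$, and the last family is excluded too.
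\end{proof}

\section{Conclusion}

Hereditary treewidth gives the exact WL dimension of counting copies of $F$, but it can overestimate that of fractional packing without limit. The reason is that \WL2 already captures the perfect matching polytope. This led to the bound $\kappa(F)+2$, which is attained for every value of~$\kappa$.

We have not determined the dimension of $\pi_f^F$ for every $F$. For hereditary classes, the gap between Theorems~\ref{thm:main} and~\ref{thm:hered} consists of the patterns whose matching part has two incomparable attachments, or more than two. Lemma~\ref{lem:copy} controls one statistic of a matching, the number of strong edges, by making it extremal. More attachments may require a value in the middle of its range, as in the Exact Matching problem \cite{PY}. Is the existence of a perfect matching with a prescribed number of red edges \WL k-invariant for some fixed~$k$?

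It also remains open whether the conclusion of Theorem~\ref{thm:hered} holds for classes that are not hereditary.

\end{document}
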